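# A short proof of the Briand–Hu existence theorem for quadratic BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof that a scalar BSDE with a continuous generator of quadratic growth and an exponentially integrable terminal value has a solution. The only BSDE results used are existence and comparison for bounded Lipschitz data. The usual difficulty is the strong convergence of the martingale integrands. We obtain it from the same Itô inequality that bounds their norms, together with the identity $|z|^2+|z'|^2-|z-z'|^2=2z\cdot z'$.

## 1. Introduction

### The theorem

Let $B$ be a $d$-dimensional Brownian motion with augmented natural filtration $(\mathcal F_t)$. Fix $T>0$ and write $\mathbb E_t=\mathbb E(\,\cdot\mid\mathcal F_t)$. Let $\mathrm M^2$ be the Hilbert space of predictable $\mathbb R^d$-valued processes with $\|Z\|^2=\mathbb E\int_0^T|Z_s|^2ds<\infty$.

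Let $\xi$ be a real $\mathcal F_T$-measurable random variable and $f(t,\omega,y,z)$ a real predictable generator. A *solution of* BSDE$(\xi,f)$ is a predictable pair $(Y,Z)$ such that, almost surely, $Y$ is continuous, $|Z|^2+|f(\cdot,Y,Z)|$ is integrable on $[0,T]$, and

$$
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dB_s,\qquad 0\le t\le T.
$$

Fix $\alpha,\beta\ge0$ and $\gamma>0$. The hypotheses are:

**(H1)** Almost surely, for all $t$, the map $(y,z)\mapsto f(t,y,z)$ is continuous and $|f(t,y,z)|\le\alpha+\beta|y|+\frac\gamma2|z|^2$.

**(H2)** $\mathbb E\exp(\gamma e^{\beta T}|\xi|)<\infty$.

As in [6], we increase $\alpha$ if necessary so that $\alpha\ge\beta/\gamma$. Put

$$
H(p)=\begin{cases}\alpha\gamma,&0<p\le1,\\ p(\alpha\gamma+\beta\ln p),&p\ge1,\end{cases}
$$

and let $\phi_t(x)$ solve the ordinary differential equation

$$
\phi_t(x)=e^{\gamma x}+\int_t^TH(\phi_s(x))\,ds,\qquad 0\le t\le T.
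$$

**Theorem.** *Under (H1) and (H2), BSDE$(\xi,f)$ has a solution $(Y,Z)$ such that*

$$
-\frac1\gamma\ln\mathbb E_t\,\phi_t(-\xi)\le Y_t\le\frac1\gamma\ln\mathbb E_t\,\phi_t(\xi),\qquad 0\le t\le T, \tag{1}
$$

*and*

$$
\|Z\|^2\le\frac2{\gamma^2}\,\mathbb E\,\phi_0(|\xi|)<\infty. \tag{2}
$$

This contains the whole of Briand and Hu's main theorem [6, Theorem 2]. They prove existence with (1) under (H1) and (H2), and $Z\in\mathrm M^2$ when $|\xi|$ has an exponential moment of some order $\lambda>\gamma e^{\beta T}$.

### Previous proofs

I know of three routes to this existence result.

1. **Reduction to the bounded quadratic theory.** Briand and Hu [6, 7] use Kobylanski's extremal bounded solutions and her monotone stability theorem [12]. They solve a stopped equation on each of a sequence of random intervals and paste the solutions together. Fan, Hu and Tang [10, Theorem 2.2] give a concise and general version, and the scheme remains in use in 2026 [17]. These are the shortest proofs I know, but they quote the strong convergence of the $Z$'s.

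2. **Quadratic semimartingales.** Barrieu and El Karoui [3], following [2], avoid Kobylanski's theorem. They develop a stability theory based on decompositions of làdlàg submartingales, entropic inequalities and $\mathbb H^1$ convergence of martingale parts.

3. **Domination.** Bahlali [1] deduces existence from the theorem of Essaky and Hassani [9] on doubly reflected quadratic BSDEs.

The direct constructions of Tevzadze [15] and Briand–Elie [5] concern bounded terminal values and locally Lipschitz generators, so they do not cover the theorem.

### What is new

The contribution is the proof, which uses none of these theories. It makes three simplifications.

**Strong convergence comes from a cross term.** The standard proof of monotone stability is in [12, 16]; see also [11, Proposition 3.7]. It bounds the difference of two drifts by

$$
C\big(1+|Z^n-Z^m|^2+|Z^n-Z|^2+|Z|^2\big),
$$

where $Z$ is a weak limit. It then passes to the limit in a weighted norm whose weight also varies, and tunes a test function to absorb two quadratic terms.

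We instead keep the exact remainder $Z^n\cdot Z^m$. It is linear in $Z^m$, so it passes to the weak limit and leaves nothing to absorb. This proves stability under pointwise convergence, for sequences that need be neither monotone nor uniformly bounded (Proposition 2). To my knowledge this argument is new for BSDEs.

**There is no pasting.** The same Itô inequality, with the same test function, gives (2) for the approximations. Thus $Z$ is obtained at once on $[0,T]$ as a weak limit. We need no stopped equations, no separate argument for continuity at $T$, and no final proof that $Z\in\mathrm M^2$.

**The bound (1) comes from a tangent line.** We compare $e^{\gamma Y_t}$ with the non-adapted function $\phi_t(\xi)$ path by path. This replaces the auxiliary BSDE in [6].

Several ingredients are borrowed:

- The functions $H$ and $\phi$, the test function $u$ below, the stopping times and the two-index truncation come from [6].
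- Inf-convolution of generators comes from [13].
- Combining weak compactness with an exponential function of a difference comes from [12], and goes back to Boccardo, Murat and Puel [4].
- The integrating factor is the usual linearization device [8].

I claim no novelty for dropping the extra moment in (2); compare the quadratic variation estimates in [3, Section 4].

### Tools

The only result on BSDEs that we quote is the following ([14]; [8, Theorems 2.1 and 2.2]).

**(L)** *Suppose that $\xi$ and $f$ are bounded, and that $f$ is Lipschitz in $(y,z)$ uniformly in $(t,\omega)$. Then BSDE$(\xi,f)$ has a unique solution with $Y$ bounded and $Z\in\mathrm M^2$. If $(\xi',f')$ is another such pair with $\xi\le\xi'$ and $f\le f'$, then $Y\le Y'$.*

Here $Y$ is bounded simply because $Y_t=\mathbb E_t[\xi+\int_t^Tf(s,Y_s,Z_s)\,ds]$.

We also use Itô's formula and two standard facts. Brownian martingales have continuous versions. If $\int_0^T|V^n|^2ds\to0$ in probability, then $\sup_t|\int_0^tV^n\cdot dB|\to0$ in probability.

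## 2. Normalization and one inequality

Replace $(Y,Z,\xi,f)$ by $(\gamma Y,\gamma Z,\gamma\xi,\gamma f(t,y/\gamma,z/\gamma))$. This changes $(\alpha,\beta,\gamma)$ to $(\gamma\alpha,\beta,1)$ and leaves $H$ and the random variables $\phi_t(\pm\xi)$ unchanged. So **from now on $\gamma=1$ and $\alpha\ge\beta$**. Setting $f=0$ on a null set, we may also assume that (H1) holds for every $\omega$.

The function $H$ is nonnegative, nondecreasing, convex and locally Lipschitz, and

$$
e^y(\alpha+\beta|y|)\le H(e^y),\qquad y\in\mathbb R. \tag{3}
$$

Indeed, there is equality for $y\ge0$. For $y<0$ the left side is at most $\alpha e^{-|y|}(1+|y|)\le\alpha$.

For $x\ge0$ we have

$$
\phi_t(x)=\exp\Big(xe^{\beta(T-t)}+\alpha\int_0^{T-t}e^{\beta s}ds\Big).
$$

So (H2) says exactly that $\phi_0(|\xi|)$ is integrable. Solutions of the differential equation cannot cross, and they depend continuously on their terminal value. Hence $\phi_t(x)$ exists for all $x$, is continuous and increasing in $x$, and satisfies $e^x\le\phi_t(x)\le\phi_0(|x|)$.

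Put $w(x)=e^{|x|}-1$.

**Lemma 1.** *Let $dX=-g\,ds+V\cdot dB$ be an Itô process with $V\in\mathrm M^2$. Let $\tau\le T$ be a stopping time such that $X$ is bounded on $[0,\tau]$ and $\mathbb E\int_0^\tau|g|\,ds<\infty$. Then*

$$
\frac12\,\mathbb E\int_0^\tau|V|^2ds\le\mathbb E\,w(X_\tau)+\mathbb E\int_0^\tau w(X)\Big(|g|-\frac12|V|^2\Big)ds.
$$

*Proof.* The function $u(x)=e^{|x|}-1-|x|$ is $C^2$, with $0\le u\le w$, $|u'|=w$ and $u''=1+w$. The integral $\int_0^\tau u'(X)V\cdot dB$ has mean zero, so Itô's formula gives

$$
\mathbb E\,w(X_\tau)\ge\mathbb E\big[u(X_\tau)-u(X_0)\big]\ge\mathbb E\int_0^\tau\Big(\frac12\big(1+w(X)\big)|V|^2-w(X)|g|\Big)ds.\qquad\square
$$

## 3. Pointwise limits of solutions are solutions

**Proposition 2.** *Let $f_n$ and $f$ satisfy (H1) with the same constants. Suppose that $f_n\to f$ locally uniformly in $(y,z)$ for each $(t,\omega)$. Let $(Y^n,Z^n)$ solve BSDE$(\xi_n,f_n)$, with $\|Z^n\|\le K$. Suppose that, almost surely,*

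$$
Y^n_t\to Y_t\quad\text{and}\quad\sup_n|Y^n_t|\le U_t\qquad\text{for all }t\in[0,T],
$$

*where $U$ is a continuous adapted process. Then there is $Z$ with $\|Z\|\le K$ such that $(Y,Z)$ solves BSDE$(Y_T,f)$.*

*Proof.* The process $Y$ is predictable, being a pointwise limit. Pass to a subsequence such that $Z^n\rightharpoonup Z$ weakly in $\mathrm M^2$. Then $\|Z\|\le K$.

**Step 1: strong convergence.** The variable $U_0$ is almost surely constant. Fix $k>U_0$ and put

$$
\tau=\tau_k=\inf\{t:U_t\ge k\}\wedge T,\qquad c=2(\alpha+\beta k).
$$

Write $g^n=f_n(\cdot,Y^n,Z^n)$. On $[0,\tau]$ we have $|Y^n|\le k$, so (H1) gives

$$
|g^n-g^m|-\tfrac12|Z^n-Z^m|^2\le c+\tfrac12\big(|Z^n|^2+|Z^m|^2-|Z^n-Z^m|^2\big)=c+Z^n\cdot Z^m.
$$

Lemma 1, applied to $X=Y^n-Y^m$, yields

$$
\frac12\,\mathbb E\int_0^\tau|Z^n-Z^m|^2ds\le\mathbb E\,w(Y^n_\tau-Y^m_\tau)+\mathbb E\int_0^\tau w(Y^n-Y^m)\,(c+Z^n\cdot Z^m)\,ds.
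$$

Fix $n$ and let $m\to\infty$. All the values of $w$ here are at most $e^{2k}$. By dominated convergence,

$$
\mathbf 1_{[0,\tau]}\,w(Y^n-Y^m)Z^n\to\mathbf 1_{[0,\tau]}\,w(Y^n-Y)Z^n\quad\text{strongly in }\mathrm M^2.
$$

Since $Z^m\rightharpoonup Z$, the cross term converges. The other terms on the right converge by bounded convergence, and the left side is weakly lower semicontinuous in $Z^m$. Therefore

$$
\frac12\,\mathbb E\int_0^\tau|Z^n-Z|^2ds\le\mathbb E\,w(Y^n_\tau-Y_\tau)+\mathbb E\int_0^\tau w(Y^n-Y)\,(c+Z^n\cdot Z)\,ds.
$$

By Cauchy–Schwarz, the cross term is now at most $K\,\|\mathbf 1_{[0,\tau]}\,w(Y^n-Y)Z\|$. Since $w(0)=0$, this bound and the other terms on the right tend to $0$ as $n\to\infty$, by dominated convergence. Thus

$$
\mathbb E\int_0^{\tau_k}|Z^n-Z|^2ds\to0\qquad\text{for every }k>U_0. \tag{4}
$$

**Step 2: the equation.** Since $U$ is continuous on $[0,T]$, we have $\mathbb P(\tau_k<T)\to0$ as $k\to\infty$. So (4) gives $\int_0^T|Z^n-Z|^2ds\to0$ in probability. Along a further subsequence, almost surely,

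$$
R:=\sum_n|Z^n-Z|^2\in L^1(0,T)\qquad\text{and}\qquad\sup_t\Big|\int_0^t(Z^n-Z)\cdot dB\Big|\to0.
$$

Fix such an $\omega$. For almost every $s$ we have $Z^n_s\to Z_s$, and hence $g^n_s\to f(s,Y_s,Z_s)$. Moreover,

$$
|g^n|\le\alpha+\beta U+|Z|^2+R\in L^1(0,T).
$$

So $g^n\to f(\cdot,Y,Z)$ in $L^1(0,T)$. The right side of

$$
Y^n_t=Y^n_T+\int_t^Tg^n_s\,ds-\int_t^TZ^n_s\cdot dB_s
$$

therefore converges uniformly in $t$. Hence $Y$ is continuous and $(Y,Z)$ solves BSDE$(Y_T,f)$. $\square$

## 4. The estimates for bounded solutions

**Lemma 3.** *Let $f$ satisfy (H1), and let $(Y,Z)$ solve BSDE$(\xi,f)$ with $Y$ bounded and $Z\in\mathrm M^2$. Then (1) holds almost surely for each $t$, and (2) holds.*

*Proof.* Put $P=e^Y$ and $\psi_s=\phi_s(\xi)$. By Itô's formula and (3),

$$
dP=-F\,ds+PZ\cdot dB,\qquad F=P\big(f(\cdot,Y,Z)-\tfrac12|Z|^2\big)\le H(P).
$$

Let $b_s$ be the right derivative of $H$ at $P_s$, and let $\Gamma_t=\exp\int_0^tb_s\,ds$. Both processes are bounded and predictable. The product rule gives

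$$
\begin{aligned}
\Gamma_tP_t&=\Gamma_Te^\xi+\int_t^T\Gamma\,(F-bP)\,ds-\int_t^T\Gamma PZ\cdot dB,\\
\Gamma_t\psi_t&=\Gamma_Te^\xi+\int_t^T\Gamma\,\big(H(\psi)-b\psi\big)\,ds.
\end{aligned}
$$

The second line is ordinary calculus for each $\omega$, so it does not require $\psi$ to be adapted.

By convexity, $H(\psi)-b\psi\ge H(P)-bP\ge F-bP$. Subtracting the two lines gives

$$
\Gamma_t(P_t-\psi_t)\le-\int_t^T\Gamma PZ\cdot dB.
$$

Taking $\mathbb E_t$ gives $e^{Y_t}\le\mathbb E_t\,\phi_t(\xi)$. The same argument applies to $(-Y,-Z)$, whose generator $-f(t,-y,-z)$ also satisfies (H1). This proves (1).

In particular, $e^{|Y_s|}\le\mathbb E_s\,\phi_s(|\xi|)$. Since $H$ is nondecreasing and convex, Jensen's inequality gives $\mathbb E\,H(e^{|Y_s|})\le\mathbb E\,H(\phi_s(|\xi|))$. Now apply Lemma 1 with $X=Y$ and $\tau=T$, and use (H1) and (3):

$$
\frac12\|Z\|^2\le\mathbb E\Big[e^{|\xi|}+\int_0^TH(e^{|Y_s|})\,ds\Big]\le\mathbb E\Big[e^{|\xi|}+\int_0^TH(\phi_s(|\xi|))\,ds\Big]=\mathbb E\,\phi_0(|\xi|).\qquad\square
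$$

## 5. Proof of the theorem

Write $x=(y,z)$. For a nonnegative generator $g$ that is continuous in $x$, define

$$
I_ng(t,x)=n\wedge\inf_{q\in\mathbb Q^{1+d}}\big\{g(t,q)+n|x-q|\big\}.
$$

This generator is bounded, $n$-Lipschitz in $x$ and nondecreasing in $n$, and $0\le I_ng\le g$. If $g(t,\cdot)\ge g(t,x)-\varepsilon$ on the ball of radius $\delta$ about $x$, then

$$
I_ng(t,x)\ge\min\{n,\ n\delta,\ g(t,x)-\varepsilon\}.
$$

So $I_ng\uparrow g$, and the convergence is locally uniform in $x$ by Dini's theorem.

For integers $n,p\ge1$, let $(Y^{n,p},Z^{n,p})$ be the solution given by (L) for the data

$$
\xi^{n,p}=\xi^+\wedge n-\xi^-\wedge p,\qquad f^{n,p}=I_n(f^+)-I_p(f^-).
$$

By the comparison in (L), $Y^{n,p}$ is nondecreasing in $n$ and nonincreasing in $p$. Since $|f^{n,p}|\le|f|$ and $|\xi^{n,p}|\le|\xi|$, Lemma 3 gives

$$
e^{\pm Y^{n,p}_t}\le\mathbb E_t\,\phi_t(\pm\xi^{n,p})\le\mathbb E_t\,\phi_0(|\xi|),\qquad\|Z^{n,p}\|^2\le K^2:=2\,\mathbb E\,\phi_0(|\xi|). \tag{5}
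$$

Let $U$ be the continuous version of $\ln\mathbb E_t\,\phi_0(|\xi|)$. By (5) and continuity, almost surely $|Y^{n,p}_t|\le U_t$ for all $n,p,t$. Hence the monotone limits

$$
Y^p_t=\lim_{n\to\infty}Y^{n,p}_t,\qquad Y_t=\lim_{p\to\infty}Y^p_t
$$

exist for all $t$ and are bounded in absolute value by $U_t$. Also $Y_T=\xi$.

Apply Proposition 2 as $n\to\infty$, with $p$ fixed. It gives $Z^p$ with $\|Z^p\|\le K$ such that $(Y^p,Z^p)$ solves the BSDE with generator $f^+-I_p(f^-)$. These generators satisfy (H1) and converge locally uniformly to $f$.

Apply Proposition 2 again as $p\to\infty$. It gives $Z$ such that $(Y,Z)$ solves BSDE$(\xi,f)$ and $\|Z\|\le K$, which is (2).

Finally, let $n\to\infty$ and then $p\to\infty$ in the first inequality of (5). Conditional dominated convergence, with dominating variable $\phi_0(|\xi|)$, gives (1) for each $t$. $\blacksquare$

## 6. Remarks

**Versions.** The bounds (1) hold for all $t$ outside a single null set, because all three terms have continuous versions. Indeed, let $h_s$ be a progressively measurable version of $\mathbb E_sH(\phi_s(\pm\xi))$. Then $\mathbb E\int_0^Th_s\,ds\le\mathbb E\,\phi_0(|\xi|)<\infty$, and

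$$
\mathbb E_t\,\phi_t(\pm\xi)=\mathbb E_t\Big[e^{\pm\xi}+\int_0^Th_s\,ds\Big]-\int_0^th_s\,ds.
$$

**Bounded terminal values.** If $\xi$ is bounded, then $Y$ is bounded by (1). So Kobylanski's existence of a bounded solution under (H1), which is an input in [6, 7, 10], is here a consequence.
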